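\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newenvironment{Enum}{\begin{enumerate}[label={\rm(\roman*)}]}{\end{enumerate}}
\newenvironment{Enuma}{\begin{enumerate}[label={\rm(\alph*)}]}{\end{enumerate}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{Step #1.}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
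\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\noindent{\Large\textbf{Kasahara's theorem for canonical systems at every index}}\\[6mm]
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small\textbf{Abstract:}
We determine the canonical systems, with a regular or a singular left endpoint, whose spectral measures have regularly varying, balanced tails. The criterion is an explicit condition on the Hamiltonian. It is necessary and sufficient, has the same form for every positive index, and gives the exact constants. In particular, we characterise the validity of Marchenko's formula. More generally, we describe all systems whose spectral measures satisfy two-sided power bounds, together with their scaling limits.}

\section{Introduction}

Let $H=\bigl(\begin{smallmatrix}h_1&h_3\\h_3&h_2\end{smallmatrix}\bigr)$ be a real, positive semidefinite, locally integrable function on an interval $(a,b)$. The canonical system with Hamiltonian $H$ is the equation
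\begin{equation}\label{cs}
 y'(x)=zJH(x)y(x),\qquad J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
Sturm--Liouville and Dirac equations, Krein strings and Jacobi matrices can all be brought into this form. If $H$ is integrable at $a$, the spectral measure $\mu$ of \eqref{cs} is Poisson integrable. If $a$ is singular, as it is for radial equations, a scalar spectral measure may still exist, but it grows faster. Every measure with polynomially bounded tails arises in one of these two ways \cite{LW2}.

A classical problem is to relate the growth of $\mu$ at infinity to the behaviour of the coefficients at $a$. It goes back to V.A.~Marchenko's asymptotic formula \cite{Mar} and to its generalisation by I.S.~Kac \cite{Kac1}. For strings, where $\mu$ lives on a half-line, there is a definitive answer. Y.~Kasahara \cite{Kas1} proved that the spectral function is regularly varying if and only if the mass function is. This was extended to singular endpoints, and thereby to large indices, in \cite{KW,Kas2}; see also \cite{Kot}. Further results on scalar equations can be found in \cite{Ben,KT}.

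For canonical systems $\mu$ lives on the whole line, and the problem has been approached through the Weyl coefficient. After work of J.~Eckhardt, A.~Kostenko and G.~Teschl \cite{EKT}, the Hamiltonians whose Weyl coefficients have regularly varying asymptotics were characterised by M.~Langer, R.~Pruckner and H.~Woracek \cite{LPW}. The passage from there to $\mu$ is provided by the Abelian and Tauberian theorems of Langer and Woracek \cite{LW1}.

Let $\beta$ be the index of regular variation of $\mu((-r,r))$. The route just described leaves two gaps. First, the theorems in \cite{LW1} cover every $\beta$, whereas \cite{LPW} requires a regular endpoint and hence says nothing about $\beta>2$. Second, when $\beta$ is an odd integer, the two half-lines can cancel in the Cauchy transform, and the asymptotics of the transform and of the measure are not equivalent. This happens in particular for Marchenko's formula $\mu([0,r))\sim\mu((-r,0))\sim r/\pi$.

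In this paper we close both gaps. Set
\begin{equation}\label{g}
\begin{aligned}
 g_1(x)&:=\int_a^xh_1, &\qquad g_3(x)&:=\int_a^x(g_1h_3-\omega h_1),\\
 \omega(x)&:=\int_a^xh_3, & g_2(x)&:=\int_a^x(\omega^2h_1-2\omega g_1h_3+g_1^2h_2),
\end{aligned}
\end{equation}
where the integral $\omega$ may be improper. Our main result, Theorem~\ref{main}, says the following for every $\beta>0$.
\begin{quote}\itshape
The tails of $\mu$ are balanced and regularly varying with index $\beta$ if and only if, as $x\to a$, $g_2$ is asymptotically a regularly varying function of $g_1$ with index $1+2/\beta$ and $g_3/\sqrt{g_1g_2}$ has a limit.
\end{quote}
There are no exceptional indices. We deduce this from Theorem~\ref{general}, which characterises the systems whose spectral measures satisfy two-sided power bounds, and which shows that their Hamiltonians and measures have corresponding scaling limits.

The numbers $g_1,g_2,g_3$ form the Gram matrix of the functionals $F\mapsto F(0)$ and $F\mapsto F'(0)$ in the de~Branges space of the system on $(a,x)$. This matrix has two advantages over the primitive of $H$. It can be finite at a singular endpoint, and it does not change when a real constant is added to the Weyl coefficient. It also determines $H$ up to a shear, so that \eqref{cs} can be rewritten in terms of it.

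The rescaling method is Kasahara's. From B.~Eichinger, M.~Luki\'c and H.~Woracek \cite{ELW} we take the idea of working with de~Branges spaces of bounded type in place of Weyl functions. They prove a continuous correspondence between power bounded measures and chains of such spaces. With it they characterise regular variation of a measure at a \emph{finite} point, for systems with a regular endpoint, by the convergence of rescaled kernels. The limiting spaces and the constants in our Proposition~\ref{model} are those of \cite{EW,ELW}. Our proofs do not use the results of these two papers. At a finite point our method adds to \cite{ELW} that three numbers suffice in place of the whole kernel; see Section~\ref{finite}.

The paper is organised as follows. Section~\ref{sec2} introduces the Gram matrix. In Section~\ref{sec3} we derive bounds for it from bounds for $\mu$, using de~Branges' ordering theorem. Section~\ref{sec4} goes in the other direction; there the main tool is a Volterra equation at the singular endpoint. The two parts are combined in Section~\ref{sec5}. The classical results that we use are stated in Appendix~\ref{app}.

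\subsection*{Notation}
\begin{itemize}[label=$\triangleright$,leftmargin=15pt]
\item Measures are positive Borel measures on $\R$. Vague convergence is tested against continuous functions with compact support. We write $M(r):=\mu((-r,r))$.
\item $\C^+$ is the open upper half-plane, and $e_1:=(1,0)^T$. Inequalities between matrices refer to the positive semidefinite order.
\item $f\sim g$ stands for $f/g\to1$, $f\lesssim g$ for $f\le Cg$ with a constant $C$, and $f\asymp g$ for $f\lesssim g\lesssim f$.
\item Every Hamiltonian satisfies $\tr H>0$ a.e.\ and $\int^b\tr H=\infty$, and $h_1$ does not vanish a.e.\ on any interval $(a,x)$. We call $a$ \emph{singular} if $\int_a\tr H=\infty$.
\item An interval is \emph{indivisible} if $H=h\,\xi\xi^T$ on it with a constant vector $\xi$. A point of $(a,b)$ is \emph{regular} if it is not an inner point of an indivisible interval.
\end{itemize}

\section{Spectral measures and Gram matrices}\label{sec2}

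\subsection{Definition of the spectral measure}

At a singular endpoint no initial value can be prescribed. We normalise the solution by its growth in $z$ instead.

\begin{definition}
A function $\varphi=(\varphi_1,\varphi_2)^T$ on $(a,b)\times\C$ is a \emph{principal solution} if the following conditions hold.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item For each $z$, $\varphi(\cdot,z)$ is a non-trivial solution of \eqref{cs}, and $\varphi(x,0)=e_1$.
\item For each $x$, the entries of $\varphi(x,\cdot)$ are real entire functions of bounded type in $\C^+$.
\item For all $x,z,w$ the following integral converges, and
\[
 K_x(z,w):=\int_a^x\varphi(s,w)^*H(s)\varphi(s,z)\D s
 =\frac{\varphi_2(x,z)\varphi_1(x,\bar w)-\varphi_1(x,z)\varphi_2(x,\bar w)}{z-\bar w}.
\]
\end{enumerate}
\end{definition}

If $a$ is not singular, the solution with initial value $e_1$ is principal. There is never more than one principal solution. Indeed, any two are proportional: by Weyl's alternative if $a$ is singular, and otherwise because (P3) with $w=0$ gives $\varphi_2(a,z)=0$. Their quotient is a real, zero-free entire function of bounded type with value $1$ at $0$, and hence equals $1$.

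Let $\varphi$ be a principal solution. For $z\in\C^+$ let $\psi(\cdot,z)$ be a non-trivial solution with $\int^b\psi^*H\psi<\infty$. For a real positive definite matrix $A$ set
\[
 F_x^A(z):=\frac{\varphi^TA\psi}{\varphi_1\psi_2-\varphi_2\psi_1}(x,z).
\]
By Theorem~\ref{dB1}, $F_x^I$ is a Nevanlinna function, and the measure in its Herglotz representation is $\|\varphi(x,t)\|^2\D\mu(t)$ with $\mu$ independent of $x$. We call $\mu$ the \emph{spectral measure} of $H$. If $a$ is not singular, it is the measure of the Weyl coefficient $F_a^I$.

Near $\R$ we can expand $\psi$ in the basis $\varphi,J\varphi$, which gives
\[
 F_x^A=\frac{\varphi^TA\varphi}{\varphi^T\varphi}F_x^I+\frac{\varphi^TAJ\varphi}{\varphi^T\varphi}.
\]
Both fractions are analytic and real on $\R$. By the Stieltjes--Liv\v{s}ic inversion formula,
\begin{equation}\label{FA}
 \text{the measure of } F_x^A \text{ is } \varphi(x,t)^TA\varphi(x,t)\D\mu(t).
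\end{equation}

\begin{remark}\label{transf}
We use three transformations. Their effect on $\mu$ is read off from \eqref{FA}.
\begin{Enum}
\item A change of the variable $x$ does not change $\mu$.
\item A \emph{shear} replaces $H$ by $T^THT$ and $\varphi$ by $T^{-1}\varphi$, where $T=\bigl(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\bigr)$ with $c\in\R$. It changes neither $K_x$ nor $\mu$.
\item For $r,c>0$ the \emph{rescaled} Hamiltonian
\[
 H^{r,c}:=\begin{pmatrix}ch_1&rh_3\\rh_3&r^2h_2/c\end{pmatrix}
\]
has the principal solution $\diag(1,c/r)\varphi(x,rz)$, the kernel $cK_x(rz,rw)$, and the spectral measure $\mu^{r,c}(B):=\mu(rB)/c$.
\end{Enum}
\end{remark}

\subsection{The Gram matrix}

\begin{definition}
Assume that $g_1(x):=\int_a^xh_1$ is finite, let $\omega$ be \emph{any} primitive of $h_3$, and set $\Phi:=\bigl(\begin{smallmatrix}1&-\omega\\0&g_1\end{smallmatrix}\bigr)$. If the integral
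\[
 G(x)=\begin{pmatrix}g_1&g_3\\g_3&g_2\end{pmatrix}(x):=\int_a^x\Phi^TH\Phi
\]
converges, we call $G$ a \emph{Gram matrix} of $H$, and we set $\ell:=\sqrt{g_2/g_1}$. We say that $G$ is \emph{tame} if $g_2\lesssim g_1^{1+2\alpha}$ near $a$ for some $\alpha>0$.
\end{definition}

The choice $\omega(a+)=0$ gives \eqref{g}, and we shall see in Lemma~\ref{volterra} that tameness forces this choice. A shear adds a multiple of $g_1$ to $\omega$ and preserves $G$. Rescaling replaces $(g_1,g_3,g_2)$ by $(cg_1,crg_3,cr^2g_2)$.

If $\varphi$ is a principal solution, then $\varphi_2(x,z)=zK_x(z,0)$. Therefore $\partial_z\varphi(x,0)=(-\omega,g_1)^T$ with some primitive $\omega$ of $h_3$. Differentiating (P3), we see that the corresponding Gram matrix exists and equals $(\partial_z^j\partial_{\bar w}^kK_x(0,0))_{j,k=0,1}$. We call it the Gram matrix of $\varphi$.

\begin{lemma}\label{gram}
Let $G$ be a Gram matrix of $H$.
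\begin{Enum}
\item We have $(\omega/g_1)'=g_3'/g_1^2$ and $H=\Phi^{-T}G'\Phi^{-1}$.
\item The function $\tr G$ is an increasing bijection from $(a,b)$ onto $(0,\infty)$.
\item On an indivisible interval, $G$ moves along a straight line whose direction has rank one.
\end{Enum}
Conversely, let $G$ be a locally absolutely continuous function with $G(a+)=0$, $g_1>0$, $G'\ge0$, $\tr G'>0$ a.e.\ and $\tr G\to\infty$ at $b$. Then the formulae in {\rm(i)} define a Hamiltonian with Gram matrix $G$, which is unique up to a shear.
\end{lemma}

\begin{proof}
Item (i) is immediate. If $G$ were bounded near $b$, then so would be $\omega$ and $\Phi^{-1}$ by (i), and $H$ would be integrable at $b$. This proves (ii). If $H=h\xi\xi^T$, then $(\Phi^T\xi)'=(0,\xi^TJHe_1)^T=0$, which gives (iii).

For the converse, compare $g_3'=g_1h_3-\omega h_1$ with the first formula in (i) to obtain $\omega'=h_3$. If $H$ were integrable at $b$, then $\Phi$ and $G$ would be bounded there.
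\end{proof}

The \emph{Gram curve} is $G$ parameterised by its trace $\tau\in[0,\infty)$. Gram curves are increasing and uniformly Lipschitz continuous. Every sequence of them therefore has a subsequence that converges locally uniformly, and this is the notion of convergence that we use.

A de~Branges space $\LL$ is called \emph{admissible} for $\mu$ if it is contained isometrically in $L^2(\mu)$ and its elements are of bounded type in $\C^+$ and have no common real zero. Let $G_\LL$ be the Gram matrix of the functionals $F(0)$ and $F'(0)$ on $\LL$. The space $\HH_x$ with kernel $K_x$ is admissible when $x$ is regular, and $G_{\HH_x}=G(x)$.

\begin{lemma}\label{member}
Let $H$ have a principal solution, with Gram matrix $G$ and spectral measure $\mu$.
\begin{Enum}
\item If $\LL$ is admissible for $\mu$, then $G_\LL$ lies on the Gram curve.
\item Assume that $\supp\mu$ has a finite accumulation point. Then every other principal solution with spectral measure $\mu$ has the same Gram curve.
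\end{Enum}
\end{lemma}

\begin{proof}
(i) By Theorem~\ref{dB2}, $\LL$ and $\HH_x$ are nested for every regular $x$. Hence $G_\LL\le G(x)$ or $G_\LL\ge G(x)$. Choose $x$ with $\tr G(x)=\tr G_\LL$. If $x$ is regular, then $G_\LL=G(x)$.

Otherwise, let $(x_-,x_+)$ be the maximal indivisible interval that contains $x$. Suppose that $x_+=b$. If $x_-=a$, then $\mu=0$, which is impossible. If $x_->a$, then $\HH_{x_-}=L^2(\mu)$ by Theorem~\ref{dB1}, so that $\LL\subseteq\HH_{x_-}$; this contradicts the choice of $x$. Thus $x_+<b$ and $G(x_-)\le G_\LL\le G(x_+)$, where $G(a):=0$. Since $G(x_+)-G(x_-)$ has rank one, $G_\LL$ lies on the segment between these two matrices, which is part of the curve.

(ii) By (i) the two curves agree at the regular points of the second system. As $\mu$ is not discrete, that system has no indivisible interval ending at its right endpoint. Each remaining arc thus joins two common points whose difference has rank one. Both curves, being increasing, run along the segment between these points.
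\end{proof}

\section{A Tauberian theorem}\label{sec3}

In this section we pass from the measure to the Hamiltonian. We say that $\mu$ satisfies (M) if there are $0<p\le p'$ and $C,r_0>0$ such that $M(r_0)>0$ and
\begin{equation}\tag{M}
 C^{-1}\lambda^p\le\frac{M(\lambda r)}{M(r)}\le C\lambda^{p'},\qquad r\ge r_0,\ \lambda\ge1 .
\end{equation}
We say that a Gram matrix satisfies (G) if there are $0<\alpha\le\alpha'$, $C>0$ and $x_0$ such that $g_2>0$ on $(a,x_0]$ and
\begin{equation}\tag{G}
 C^{-1}\Bigl(\frac{g_1(x')}{g_1(x)}\Bigr)^{\alpha}\le\frac{\ell(x')}{\ell(x)}\le C\Bigl(\frac{g_1(x')}{g_1(x)}\Bigr)^{\alpha'},\qquad a<x\le x'\le x_0 .
\end{equation}
Taking $x'=x_0$ shows that (G) implies tameness.

\begin{theorem}\label{tauber}
Let $H$ have a principal solution whose spectral measure satisfies {\rm(M)}. Then the Gram matrix of this solution satisfies {\rm(G)}.
\end{theorem}

The proof rests on the following compactness statement.

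\begin{proposition}\label{compact}
Let $H_n$ have principal solutions with spectral measures $\mu_n$. Assume that $\mu_n\to\nu$ vaguely, that $\supp\nu$ has a finite accumulation point, and that $\sup_n\int(1+t^2)^{-N}\D\mu_n(t)<\infty$ for some $N\in\mathbb N$. Then, along a subsequence, there are points on the Gram curves of the $H_n$ that converge to a positive definite matrix.
\end{proposition}

\begin{proof}
\step1
The measures $(1+t^2)^{-N}\D\mu_n(t)$ have bounded mass. Their Cauchy transforms therefore converge locally uniformly to that of $(1+t^2)^{-N}\D\nu(t)$. Let $\widehat H_n$ and $\widehat H$ be the trace-normalised Hamiltonians on $(0,\infty)$ that have these transforms as Weyl coefficients, and let $\widehat\HH^n_y$ and $\widehat\HH_y$ be their de~Branges spaces. By Theorem~\ref{dB3} the primitives of the Hamiltonians and the kernels of the spaces converge locally uniformly.

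Since $\supp\nu$ is infinite, there is a regular point $y$ of $\widehat H$ with $\dim\widehat\HH_y\ge N+2$. Since $\nu$ is not discrete, there is $y'>y$ with $\det\int_y^{y'}\widehat H>0$. For large $n$ the same inequality holds for $\widehat H_n$, so that $\widehat H_n$ has a regular point $y_n\in(y,y')$. We pass to a subsequence along which $y_n$ converges.

\step2
Consider the $N+2$ functionals
\begin{equation}\label{funct}
 F(-i),\ F'(-i),\ \dots,\ F^{(N-1)}(-i),\ F(0),\ F'(0).
\end{equation}
They are linearly independent on $\widehat\HH_y$. Indeed, for each $k\le N+2$ some $F\ne0$ is annihilated by the first $k-1$ of them. Dividing out the superfluous zeros of $F$ at the point of the $k$-th functional, we stay in the space and obtain a function that is annihilated by the first $k-1$ functionals but not by the $k$-th.

The kernels increase with $y$. Hence the Gram matrices of \eqref{funct} in $\widehat\HH^n_{y_n}$ converge to a positive definite matrix.

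\step3
Let $\LL_n$ be the space of entire functions $f$ such that $F:=(z+i)^Nf\in\widehat\HH^n_{y_n}$, with $\|f\|:=\|F\|$. This norm is that of $L^2(\mu_n)$. The axioms of a de~Branges space are inherited from $\widehat\HH^n_{y_n}$; for the symmetry axiom note that
\[
 (z+i)^N\overline{f(\bar z)}=\Bigl(\frac{z+i}{z-i}\Bigr)^N\overline{F(\bar z)}.
\]
Real zeros can be divided out, so $\LL_n$ is admissible for $\mu_n$.

On the common kernel of the first $N$ functionals in \eqref{funct}, the Gram matrix of the last two is a Schur complement of the matrix from Step~2. Moreover, $(f(0),f'(0))$ arises from $(F(0),F'(0))$ by a fixed invertible linear map. Thus $G_{\LL_n}$ converges to a positive definite matrix, and Lemma~\ref{member}\,(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tauber}]
Let $r_n\to\infty$. By (M) the measures $\mu^{r_n,M(r_n)}$ satisfy the integral bound in Proposition~\ref{compact} for $N>p'/2$, and a subsequence converges vaguely to some $\nu$. For $0<\lambda<1$ we have
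\begin{equation}\label{nu}
 \nu((-\lambda,\lambda))\le C\lambda^p,\qquad \nu([-\lambda,\lambda])\ge C^{-1}\lambda^{p'} .
\end{equation}
Hence $0$ is an accumulation point of $\supp\nu$, and the proposition applies to $H^{r_n,M(r_n)}$.

It follows that for all large $r$ there is a point $x(r)$ with
\begin{equation}\label{xr}
 g_1(x(r))\asymp\frac1{M(r)},\qquad g_2(x(r))\asymp\frac1{r^2M(r)},
\end{equation}
the constants being independent of $r$. For otherwise we could choose $r_n\to\infty$ such that no point on the Gram curve of $H^{r_n,M(r_n)}$ has both diagonal entries in $[1/n,n]$.

For $x$ close to $a$ let $r$ be the least power of $2$ with $M(r)\ge1/g_1(x)$. Then $M(r)\asymp1/g_1(x)$. By (M) and \eqref{xr} there is $\lambda>1$, independent of $x$, such that
\[
 g_1(x(\lambda r))<g_1(x)<g_1(x(r/\lambda)).
\]
Thus $x(\lambda r)<x<x(r/\lambda)$, and the monotonicity of $g_2$ gives $\ell(x)\asymp1/r$. If $x\le x'$ and $r'$ corresponds to $x'$, then $r\ge r'$ and
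\[
 \frac{g_1(x')}{g_1(x)}\asymp\frac{M(r)}{M(r')},\qquad\frac{\ell(x')}{\ell(x)}\asymp\frac r{r'} .
\]
So (G) holds with $\alpha=1/p'$ and $\alpha'=1/p$.
\end{proof}

\section{The Abelian direction}\label{sec4}

We now start from a tame Gram matrix. We construct the principal solution, prove that the spectral measure depends continuously on the Gram curve, and compute this measure in the self-similar case.

\subsection{Construction of the principal solution}

Substitute $y=\Phi\,(u,zv)^T$ in \eqref{cs}. Since $\Phi'=(0,JHe_1)$ and $\Phi^TJ\Phi=g_1J$, the system becomes, for $z\ne0$,
\begin{equation}\label{uv}
 g_1u'=z(v-u)g_3'-z^2vg_2',\qquad g_1v'=(u-v)g_1'+zvg_3' .
\end{equation}
Only $G$ appears here. We use tameness in the quantitative form
\begin{equation}\label{tame}
 g_2\le Ag_1^{1+2\alpha}\quad\text{wherever }g_1<1 .
\end{equation}

\begin{lemma}\label{volterra}
Let $G$ be a tame Gram matrix of $H$. Then $\omega(a+)=0$, and $H$ has a principal solution $\varphi=\Phi\,(u,zv)^T$ with Gram matrix $G$. Here $(u,v)$ is the only solution of \eqref{uv} that tends to $(1,1)$ at $a$. If \eqref{tame} holds, then
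\begin{equation}\label{est}
 \max\{|u-1|,|v-1|\}\le\exp\bigl(C(|z|g_1^\alpha+|z|^2g_1^{2\alpha})\bigr)-1\quad\text{wherever }g_1<1,
\end{equation}
where $C$ depends only on $A$ and $\alpha$.
\end{lemma}

\begin{proof}
After rescaling we may assume that \eqref{tame} holds.

\step1
Let $s:=g_1(x)<1$ and $k\ge0$. On the interval where $2^{-k-1}s<g_1\le2^{-k}s$ we have $\int g_2'\le A(2^{-k}s)^{1+2\alpha}$. Since $|g_3'|\le\sqrt{g_1'g_2'}$, we also have $\int|g_3'|\le\sqrt A\,(2^{-k}s)^{1+\alpha}$ there. Summation over $k$ yields
\begin{equation}\label{m}
 m(x,z):=\int_a^x\frac{|z||g_3'|+|z|^2g_2'}{g_1}\le C\bigl(|z|s^\alpha+|z|^2s^{2\alpha}\bigr).
\end{equation}
In particular, $g_1(x)\int_x^{x_0}|g_3'|/g_1^2\to0$ as $x\to a$, by dominated convergence. Lemma~\ref{gram}\,(i) now shows that $\omega(a+)=0$.

\step2
Set $P:=(z(v-u)g_3'-z^2vg_2')/g_1$. The second equation in \eqref{uv} says that $(g_1v)'=ug_1'+zvg_3'$. An integration by parts shows that the solutions of \eqref{uv} with limit $(1,1)$ at $a$ are exactly the solutions, bounded near $a$, of
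\[
 u(x)=1+\int_a^xP,\qquad
 v(x)=1+\int_a^x\Bigl[\Bigl(1-\frac{g_1}{g_1(x)}\Bigr)P+\frac{zvg_3'}{g_1(x)}\Bigr].
\]
This is a Volterra equation whose kernel is bounded by $3\partial_xm$ in the maximum norm. It has a unique bounded solution, which is real entire in $z$ and differs from $(1,1)$ by at most $e^{3m}-1$. This proves \eqref{est}.

Define $\varphi:=\Phi\,(u,zv)^T$. Since $u=1+O(z^2)$ and $v=1+O(z)$, condition (P1) holds and $\partial_z\varphi(x,0)=(-\omega,g_1)^T$. The integral in (P3) converges because $G$ is finite. The numerator in (P3) is $O(g_1)$ at $a$, so that (P3) follows from Green's identity.

\step3
It remains to show that $\varphi(x,\cdot)$ is of bounded type. Let $W(z)$ be the transfer matrix of a canonical system over a compact interval, and let $z\in\C^+$. Write $W=\bigl(\begin{smallmatrix}w_{11}&w_{12}\\w_{21}&w_{22}\end{smallmatrix}\bigr)$ in the basis $(1,\pm i)^T/\sqrt2$. By Green's identity, $W$ does not decrease the form $|y_1|^2-|y_2|^2$ in these coordinates, and $\det W=1$. Applying this to $(1,0)^T$ and $(-w_{12},w_{11})^T$ we find $|w_{21}|^2,|w_{12}|^2\le|w_{11}|^2-1$, and then $|w_{22}|\le|w_{11}|$. Thus $U:=\log|w_{11}|$ is a non-negative harmonic function on $\C^+$ with
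\begin{equation}\label{U}
 U\le\log\|W\|\le U+\log2 .
\end{equation}

For $k\ge1$ choose $x_k$ with $g_1(x_k)=2^{-k}$, and set $r_k:=2^{k\alpha}$. Consider $H^{r_k,2^k}$ on $[x_{k+1},x_k]$, sheared so that its function $\omega$ vanishes at $x_{k+1}$. On this interval its Gram matrix satisfies $\frac12\le g_1\le1$ and $g_2\le A$. By Lemma~\ref{gram}\,(i), its matrices $\Phi^{\pm1}$ and the integral of its trace are bounded independently of $k$.

Let $U_k$ be the function $U$ for the transfer matrix of this system. By Gronwall's lemma, $U_k(z)\le C|z|$. The vectors $Y_k:=(u,zv/r_k)^T(x_k,z)$ satisfy
\[
 \|Y_k\|\le Ce^{U_k(z/r_k)}\|Y_{k+1}\|,\qquad z\in\C^+ .
\]
By \eqref{est} we have $\|Y_k\|\le C$ as soon as $r_k\ge|z|$, which happens after $O(\log|z+2i|)$ steps. Therefore
\[
 \log\|Y_1\|\le C\log|z+2i|+\sum_{k\ge1}U_k(z/r_k).
\]
The series converges at $z=i$. By Harnack's theorem the right-hand side is a positive harmonic function on $\C^+$. This proves (P2) for $x=x_1$, and \eqref{U} extends it to all $x$.
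\end{proof}

\subsection{Continuity of the spectral measure}

\begin{proposition}\label{cont}
Let $G_n$ be Gram matrices of Hamiltonians $H_n$ that satisfy \eqref{tame} with the same $A$ and $\alpha$. Assume that their Gram curves converge. Then the limit is the tame Gram curve of a Hamiltonian $H$, and the spectral measures of the $H_n$ converge vaguely to that of $H$.
\end{proposition}

\begin{proof}
We use the trace $\tau$ as independent variable. The limit $G$ satisfies \eqref{tame}, which implies that $g_1(\tau)>0$ for $\tau>0$. By Lemma~\ref{gram}, $G$ is a Gram matrix of some $H$. We shear all Hamiltonians so that $\omega_n(1)=\omega(1)=0$.

We have $G_n'\to G'$ in the weak$^*$ topology of $L^\infty$. By Lemma~\ref{gram}\,(i), $\Phi_n\to\Phi$ and $\int_1^\tau H_n\to\int_1^\tau H$ locally uniformly on $(0,\infty)$.

By \eqref{est} and \eqref{uv}, the functions $(u_n,v_n)$ are bounded and equicontinuous on compact subsets of $(0,\infty)\times\C$. Each of their limit points solves \eqref{uv} for $G$ and tends to $(1,1)$ at $0$, and hence equals $(u,v)$. Thus $\varphi_n(1,\cdot)\to\varphi(1,\cdot)$ locally uniformly.

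By Theorem~\ref{dB3}\,(ii) the directions of the vectors $\psi_n(1,z)$ converge as well. So the Nevanlinna functions $F_1^I$ of the $H_n$ converge to that of $H$. The Grommer--Hamburger theorem (see \cite[\S2.3]{LW1}) gives
\[
 \|\varphi_n(1,t)\|^2\D\mu_n(t)\to\|\varphi(1,t)\|^2\D\mu(t)\quad\text{vaguely}.
\]
The assertion follows because $\varphi(1,t)\ne0$.
\end{proof}

\subsection{Self-similar systems}

Let $\beta>0$, $\gamma\in\R$ and $\delta\ge0$ with $(\gamma,\delta)\ne(0,0)$. Let $G_{\beta,\gamma,\delta}$ be the tame Gram matrix on $(0,\infty)$ given by
\[
 g_1(s)=s,\qquad g_3(s)=\frac{\beta\gamma}{\beta+1}s^{1+1/\beta},\qquad g_2(s)=\frac{\beta(\gamma^2+\delta^2)}{\beta+2}s^{1+2/\beta}.
\]
With $\eta:=\gamma/(2\delta)$ we set
\begin{equation}\label{sigma}
 \sigma_\pm(\beta,\gamma,\delta):=
 \begin{cases}
  \dfrac{(2\beta\delta)^\beta e^{\mp\pi\eta}}{2\pi\,\Gamma(\beta+1)^2}\Bigl|\Gamma\Bigl(\dfrac{\beta+1}2+i\eta\Bigr)\Bigr|^2,&\delta>0,\\[3ex]
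  \dfrac{\max\{\mp\beta\gamma,0\}^\beta}{\Gamma(\beta+1)^2},&\delta=0.
 \end{cases}
\end{equation}
These numbers are homogeneous of degree $\beta$ in $(\gamma,\delta)$, and $\sigma_-/\sigma_+=e^{2\pi\eta}$ when $\delta>0$. So every pair $(\sigma_+,\sigma_-)\in[0,\infty)^2\setminus\{(0,0)\}$ occurs exactly once.

\begin{proposition}\label{model}
The spectral measure that belongs to $G_{\beta,\gamma,\delta}$ is given by $\mu([0,r))=\sigma_+r^\beta$ and $\mu((-r,0))=\sigma_-r^\beta$ for $r>0$.
\end{proposition}

\begin{proof}
By Stirling's formula, \eqref{sigma} is continuous at $\delta=0$. In view of Proposition~\ref{cont} we may therefore assume that $\delta>0$. Write $\xi:=s^{1/\beta}$.

\step1
By uniqueness, $u$ and $v$ are entire functions of $\zeta:=z\xi$ alone. The second equation in \eqref{uv} reads $u+\gamma\zeta v=v+\zeta v'/\beta$, where now the prime denotes $\mathrm d/\mathrm d\zeta$. Eliminating $u$ from the first equation we obtain
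\[
 \zeta v''+(\beta+1)v'+(\beta^2\delta^2\zeta-\beta\gamma)v=0,\qquad v(0)=1.
\]
Set $L:=(\beta-1)/2$ and $\rho:=\beta\delta\zeta$. For $\rho>0$ we get $v=F_L(\eta,\rho)/(C_L\rho^{L+1})$. Here $F_L$ is the regular Coulomb wave function, and
\[
 C_L=\frac{2^Le^{-\pi\eta/2}|\Gamma(L+1+i\eta)|}{\Gamma(2L+2)},\qquad
 F_L^2+(\partial_\rho F_L)^2\to1\quad(\rho\to\infty);
\]
see \cite[\S\S33.2, 33.10, 33.13]{DLMF}.

\step2
We use a form of Carmona's formula \cite{Car}. Replace $H$ on $(s,\infty)$ by the constant matrix $H(s)$, and let $\mu_s$ be the spectral measure of the new system. By Proposition~\ref{cont}, $\mu_s\to\mu$ vaguely as $s\to\infty$.

Set $A:=H(s)/\sqrt{\det H(s)}$. In the new system $JA\psi=i\psi$ at $s$, which gives $F_s^A\equiv i$. By \eqref{FA}, $\mu_s$ has the density $1/(\pi\varphi^TA\varphi)$. Since $\det H(s)=\delta^2\xi^2/s^2$, Step~1 yields
\[
 \varphi^TA\varphi(s,t)=\frac s{\delta\xi}\Bigl[\Bigl(v+\frac{\zeta v'}\beta\Bigr)^2+\delta^2\zeta^2v^2\Bigr]
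 \longrightarrow\frac{t^{1-\beta}}{\beta(\beta\delta)^\beta C_L^2},\qquad s\to\infty,
\]
locally uniformly for $t>0$. So $\mu$ has the density $\beta\sigma_+t^{\beta-1}$ on $(0,\infty)$.

Changing the sign of $t$ amounts to changing the sign of $\gamma$, which settles the negative half-line. Finally, $K_s(t,0)=sv$, and hence $\mu(\{0\})\le\int v^2\D\mu=1/s$ for every $s$.
\end{proof}

\section{Abelian--Tauberian theorems}\label{sec5}

We can now prove the main results. In this section $g_1,g_2,g_3$ are the explicit integrals \eqref{g}, and $\ell=\sqrt{g_2/g_1}$.

\subsection{Measures with two-sided power bounds}

\begin{theorem}\label{general}
For a Hamiltonian $H$ the following statements are equivalent:
\begin{Enuma}
\item $H$ has a principal solution, and its spectral measure $\mu$ satisfies {\rm(M)};
\item the integrals \eqref{g} converge and satisfy {\rm(G)}.
\end{Enuma}
Assume that they hold. Then the following statements are true.
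\begin{Enum}
\item $M(1/\ell(x))\asymp1/g_1(x)$ as $x\to a$.
\item Let $r_n\to\infty$ and $c_n\asymp M(r_n)$. The measures $\mu^{r_n,c_n}$ converge vaguely if and only if the Gram curves of $H^{r_n,c_n}$ converge. In this case the limit measure is the spectral measure that belongs to the limit curve.
\end{Enum}
\end{theorem}

\begin{proof}
\step1
If (a) holds, then the Gram matrix of the principal solution satisfies (G) by Theorem~\ref{tauber}. It is therefore tame, and Lemma~\ref{volterra} shows that it is given by \eqref{g}. This proves (b).

\step2
Assume that (b) holds. The principal solution exists by Lemma~\ref{volterra}. Set
\[
 H_x:=H^{1/\ell(x),\,1/g_1(x)}.
\]
The Gram matrix $\widetilde G$ of $H_x$ has $\widetilde g_1=\widetilde g_2=1$ at $x$. By (G) it satisfies
\begin{equation}\label{two}
 C^{-2}\min\bigl\{\widetilde g_1^{\,1+2\alpha},\widetilde g_1^{\,1+2\alpha'}\bigr\}\le\widetilde g_2\le C^2\max\bigl\{\widetilde g_1^{\,1+2\alpha},\widetilde g_1^{\,1+2\alpha'}\bigr\}
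\end{equation}
on $(a,x_0]$, and $\widetilde g_1(x_0)\to\infty$ as $x\to a$.

Let $x_n\to a$. Along a subsequence the Gram curves of $H_{x_n}$ converge, and by Proposition~\ref{cont} so do the spectral measures. The limit curve satisfies \eqref{two} everywhere, so it is not a straight line. Its Hamiltonian thus has a regular point, and the limit measure is non-zero by Theorem~\ref{dB1}.

\step3
The spectral measure of $H_x$ gives the mass $g_1(x)M(R/\ell(x))$ to the interval $(-R,R)$. By Step~2 this is bounded as $x\to a$ for each $R$. For some $R\ge1$ it is also bounded away from $0$, since otherwise a diagonal sequence would have the limit measure $0$.

The function $\ell$ is continuous and tends to $0$ at $a$. For $x$ close to $a$ we can therefore choose $x'\ge x$, also close to $a$, with $\ell(x')=R\ell(x)$. Then $g_1(x')\lesssim g_1(x)$ by (G), and
\[
 M(1/\ell(x))=M(R/\ell(x'))\gtrsim1/g_1(x')\gtrsim1/g_1(x).
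\]
This proves (i). For large $r\le r'$ there are points $x'\le x$ with $\ell(x)=1/r$ and $\ell(x')=1/r'$. Hence (i) and (G) imply (M), and (a) follows.

\step4
For (ii) choose $x_n\to a$ with $\ell(x_n)=1/r_n$. By (i) we have $c_n\asymp1/g_1(x_n)$, so the Gram matrices of $H^{r_n,c_n}$ satisfy \eqref{two} with another constant. If their curves converge, Proposition~\ref{cont} applies.

Conversely, let $\mu^{r_n,c_n}\to\nu$. Then $\supp\nu$ accumulates at $0$ by \eqref{nu}. By Proposition~\ref{cont}, every limit point of the sequence of Gram curves has the spectral measure $\nu$. By Lemma~\ref{member}\,(ii) there is only one such curve.
\end{proof}

\subsection{Regular variation}

\begin{theorem}\label{main}
Let $H$ be a Hamiltonian and let $\beta>0$. The following statements are equivalent:
\begin{Enuma}
\item $H$ has a principal solution, and for its spectral measure $\mu$ the function $M$ is regularly varying at $\infty$ with index $\beta$ and the limit $\lim_{r\to\infty}\mu([0,r))/M(r)$ exists;
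\item the integrals \eqref{g} converge, $g_2\sim f\circ g_1$ at $a$ with a function $f$ that is regularly varying at $0$ with index $1+2/\beta$, and the limit
\[
 \kappa:=\lim_{x\to a}\frac{g_3(x)}{\sqrt{g_1(x)g_2(x)}}
\]
exists.
\end{Enuma}
Assume that they hold. Then $\kappa^2\le\beta(\beta+2)/(\beta+1)^2$. With
\[
 \gamma:=\frac{\beta+1}\beta\,\kappa,\qquad\delta:=\sqrt{\frac{\beta+2}\beta-\gamma^2}
\]
and the constants $\sigma_\pm=\sigma_\pm(\beta,\gamma,\delta)$ from \eqref{sigma}, we have
\begin{equation}\label{asym}
 \lim_{x\to a}g_1(x)\,\mu\bigl([0,1/\ell(x))\bigr)=\sigma_+,\qquad
 \lim_{x\to a}g_1(x)\,\mu\bigl((-1/\ell(x),0)\bigr)=\sigma_- .
\end{equation}
\end{theorem}

Some comments are in order before the proof.

\begin{remark}\label{comments}
\leavevmode
\begin{Enum}
\item The two tails are asymptotically equal if and only if $\kappa=0$. One is negligible compared with the other if and only if $|\kappa|$ is maximal.
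\item The scale $\ell$ can be replaced by any function $\xi$ that is asymptotic to a positive multiple of $\ell$. By homogeneity, \eqref{asym} then holds with $\gamma$ and $\delta\ge0$ defined by
\[
 \frac{g_3}{g_1\xi}\to\frac{\beta\gamma}{\beta+1},\qquad\frac{g_2}{g_1\xi^2}\to\frac{\beta(\gamma^2+\delta^2)}{\beta+2}.
\]
\item For $\beta\notin\mathbb N$, statement (a) is equivalent to regularly varying asymptotics of the regularised Cauchy transform of $\mu$, normalised as in \cite[Theorem~5.1]{LW1}. Hence (b) characterises these asymptotics too.
\item We do not treat the index $0$. There $\mu$ is Poisson integrable, and \cite{LPW} applies.
\end{Enum}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
\step1
Assume that (b) holds. Potter's bounds imply (G). Let $H_x$ be as in the proof of Theorem~\ref{general}. By the uniform convergence theorem, every limit point of the Gram curves of $H_x$ as $x\to a$ satisfies
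\[
 g_2=g_1^{1+2/\beta},\qquad g_3=\kappa g_1^{1+1/\beta}.
\]
These relations determine the curve. Since it is increasing, its derivative has a non-negative determinant, which means that $\gamma^2\le(\beta+2)/\beta$. So it is the curve of $G_{\beta,\gamma,\delta}$.

Propositions~\ref{cont} and \ref{model} now show that, for every $\lambda>0$,
\[
 g_1(x)\mu\bigl([0,\lambda/\ell(x))\bigr)\to\sigma_+\lambda^\beta,\qquad
 g_1(x)\mu\bigl((-\lambda/\ell(x),0)\bigr)\to\sigma_-\lambda^\beta .
\]
As $1/\ell(x)$ runs through all large numbers, this proves (a) and \eqref{asym}.

\step2
Assume that (a) holds. Potter's bounds imply (M), so that Theorem~\ref{general} applies. As $r\to\infty$, the measures $\mu^{r,M(r)}$ converge to one of the measures in Proposition~\ref{model}, say with parameters $(\gamma_0,\delta_0)$. By Theorem~\ref{general}\,(ii) and Lemma~\ref{member}\,(ii), the Gram curves of $H^{r,M(r)}$ converge to the curve of $G_{\beta,\gamma_0,\delta_0}$.

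Let $R$ be an asymptotic inverse of $M$, and take $r:=R(1/g_1(x))$. Then $M(r)g_1(x)\to1$ as $x\to a$. Along the limit curve the first entry is strictly increasing, and therefore
\[
 M(r)\begin{pmatrix}g_1(x)&rg_3(x)\\rg_3(x)&r^2g_2(x)\end{pmatrix}\to G_{\beta,\gamma_0,\delta_0}(1).
\]
Hence $\kappa$ exists, and $g_2\sim c\,g_1/R(1/g_1)^2$ with some $c>0$. Since $R$ is regularly varying with index $1/\beta$, this is (b).
\end{proof}

For $\beta=1$ and $\kappa=0$ we have $\sigma_\pm=\sqrt3/\pi$. We thus obtain a characterisation of Marchenko's formula.

\begin{corollary}\label{march}
Let $w>0$. A Hamiltonian has a principal solution whose spectral measure satisfies $\mu([0,r))\sim\mu((-r,0))\sim wr$ as $r\to\infty$ if and only if the integrals \eqref{g} converge and
\[
 g_2\sim\frac{\pi^2w^2}3g_1^3,\qquad g_3=o(g_1^2),\qquad x\to a .
\]
\end{corollary}

The first of the following examples cannot be handled by the Weyl coefficient. The second shows how the criterion is evaluated at a singular endpoint.

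\begin{example}
Near $a=0$ let $h_1=1$, $h_3=\theta$ and $h_2=\theta^2+1$, where $\theta$ is a $C^1$ function with $x\theta'(x)\to0$. Then
\[
 g_3'=x\theta-\omega=\int_0^xs\theta'(s)\D s=o(x),\qquad g_2'=(g_3')^2+x^2 .
\]
So Marchenko's formula holds with $w=1/\pi$. For $\theta(x)=\sin\log|\log x|$, however, the Weyl coefficient has no regularly varying asymptotics, by the main theorem of \cite{LPW}.
\end{example}

\begin{example}
Let $a=0$. Assume that $h_1$ and $\xi(x):=x\sqrt{h_1(x)h_2(x)}$ are regularly varying at $0$ with indices $p-1$ and $q$, where $p,q>0$. Assume also that $h_3/\sqrt{h_1h_2}\to\theta$, and exclude the degenerate case where $|\theta|=1$ and $p=q$. Karamata's integration theorem gives $g_1\sim xh_1/p$ and $\omega/\xi\to\theta/q$. Hence
\[
 \frac{g_3'}{h_1\xi}\to\gamma:=\theta\Bigl(\frac1p-\frac1q\Bigr),\qquad
 \frac{g_2'}{h_1\xi^2}\to\gamma^2+\delta^2\quad\text{with }\delta:=\frac{\sqrt{1-\theta^2}}p .
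\]
After another integration we are in the situation of Remark~\ref{comments}\,(ii) with $\beta=p/q$. Therefore
\[
 \frac{xh_1(x)}p\,\mu\bigl(\pm(0,1/\xi(x))\bigr)\to\sigma_\pm(p/q,\gamma,\delta),\qquad x\to0 .
\]
The endpoint is singular whenever $\beta>2$.
\end{example}

\subsection{Behaviour at a finite point}\label{finite}

At the right endpoint the same integrals describe $\mu$ near $0$.

\begin{theorem}\label{low}
Assume that $a$ is not singular. Then Theorems~\ref{general} and \ref{main} and Corollary~\ref{march} remain true after the following changes. The limits $r\to\infty$ and $x\to a$ are replaced by $r\to0$ and $x\to b$. Regular variation of $M$ refers to $0$, and that of $f$ to $\infty$, with $g_1\to\infty$. Condition {\rm(M)} is imposed for $\lambda r\le r_0$, with $M>0$, and {\rm(G)} for $x_0\le x\le x'<b$.
\end{theorem}

\begin{proof}
Since $\omega^2\le g_1\int_a^xh_2$, we have $g_2\le4g_1^2\int_a^xh_2$. So \eqref{g} is tame, and it is the Gram matrix of the principal solution. The proofs given above depend on the direction of the limit at two places only.

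The first is the integral bound in the proof of Theorem~\ref{tauber}. The part of $\int(1+t^2)^{-N}\D\mu^{r,M(r)}(t)$ over $|t|<r_0/r$ is controlled by (M) as before. The remaining part is at most
\[
 \frac{r^{2N}}{M(r)}\int_{|t|\ge r_0}t^{-2N}\D\mu(t).
\]
This is bounded for $N>p'/2$, because $M(r)\gtrsim r^{p'}$ and $\mu$ is Poisson integrable.

The second is Step~2 in the proof of Theorem~\ref{general}. Now (G) and Lemma~\ref{gram}\,(ii) force $g_1$ and $\ell$ to tend to $\infty$ at $b$, and \eqref{two} holds on $[x_0,b)$. The arc of the rescaled curve that comes from $(a,x_0]$ shrinks to the origin, so the limit curves still satisfy \eqref{two} everywhere. On $(a,x_0]$ we have $g_2\lesssim g_1^2$, while $g_2(x)\gtrsim g_1(x)^{1+2\alpha}$ as $x\to b$. Hence the rescaled Gram matrices satisfy \eqref{tame} uniformly, with $\min\{\alpha,\frac12\}$ in place of $\alpha$, and Proposition~\ref{cont} applies.
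\end{proof}

\begin{corollary}
Let $\mu$ be a measure with infinite support, finite moments and a determinate moment problem, and let $p_n$ be its orthonormal polynomials. Fix $t_0\in\R$ and $w>0$, and set $K_n^{j,k}:=\sum_{m<n}p_m^{(j)}(t_0)p_m^{(k)}(t_0)$. Then
\[
 \mu([t_0,t_0+r))\sim\mu((t_0-r,t_0))\sim wr,\qquad r\to0,
\]
if and only if
\begin{equation}\label{op}
 K_n^{1,1}\sim\frac{\pi^2w^2}3\bigl(K_n^{0,0}\bigr)^3\quad\text{and}\quad K_n^{0,1}=o\bigl((K_n^{0,0})^2\bigr),\qquad n\to\infty .
\end{equation}
\end{corollary}

\begin{proof}
We may assume that $t_0=0$. The Hamiltonian of $\mu$ is a sequence of indivisible intervals, and the spaces at their endpoints are the spaces of polynomials of degree less than $n$; see \cite{Kac2}. So the Gram curve is the polygon through the matrices $(K_n^{j,k})_{j,k}$, and \eqref{op} is necessary by Theorem~\ref{low}.

Conversely, assume that \eqref{op} holds. Then $K_n^{0,0}\to\infty$ by Lemma~\ref{gram}\,(ii). The difference of two consecutive vertices has determinant $0$. Dividing by $(K_{n+1}^{0,0})^4$, we see that every limit point $\lambda$ of $K_n^{0,0}/K_{n+1}^{0,0}$ satisfies $(1-\lambda)(1-\lambda^3)=0$. So this quotient tends to $1$, and \eqref{op} holds along the whole polygon. Now apply Theorem~\ref{low}.
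\end{proof}

By the first theorem of \cite{ELW}, it follows that \eqref{op} is equivalent to sine kernel universality at $t_0$ on the scale $wK_n^{0,0}$ together with $K_{n+1}^{0,0}\sim K_n^{0,0}$.

\appendix
\section{Some theorems of de~Branges and Karamata}\label{app}

We collect here the standard results that were used above. For the first three theorems see \cite[Theorems~35, 40 and 42]{dB} and \cite[Chapters~3--5]{Rem}.

\begin{theorem}\label{dB1}
Let $H$ have a principal solution $\varphi$.
\begin{Enum}
\item $K_x$ is the reproducing kernel of a de~Branges space $\HH_x$ without common real zeros. If $F\in\HH_x$ and $F(w)=0$, then $F(z)/(z-w)\in\HH_x$.
\item $F_x^I$ is a Nevanlinna function. Its Herglotz measure is $\|\varphi(x,t)\|^2\D\mu(t)$, where $\mu$ does not depend on $x$.
\item The spaces $\HH_x$ with regular $x$ increase with $x$ and are contained isometrically in $L^2(\mu)$. Their union is dense in $L^2(\mu)$.
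\item If some interval $(x,b)$ is indivisible, then $\supp\mu$ is discrete. If $(a,b)$ itself is indivisible, then $\mu=0$.
\end{Enum}
\end{theorem}

\begin{theorem}[Ordering theorem]\label{dB2}
If two de~Branges spaces are admissible for the same measure, then one of them contains the other.
\end{theorem}

\begin{theorem}\label{dB3}
In this theorem $h_1$ may vanish near the left endpoint, and Weyl coefficients may be identically $\infty$.
\begin{Enum}
\item Every Nevanlinna function is the Weyl coefficient of exactly one Hamiltonian on $[0,\infty)$ with $\tr H=1$. If the function has no linear term, then $h_1$ does not vanish a.e.\ near $0$. If Weyl coefficients converge locally uniformly, then so do the primitives of these Hamiltonians and the fundamental solutions.
\item If the primitives of Hamiltonians $H_n$ on $[c,\infty)$ converge locally uniformly to the primitive of a Hamiltonian $H$, then the Weyl coefficients converge locally uniformly in the chordal metric.
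\end{Enum}
\end{theorem}

A positive measurable function $f$ is \emph{regularly varying} at $\infty$, or at $0$, with index $\beta$ if $f(\lambda r)/f(r)\to\lambda^\beta$ there for every $\lambda>0$. The following facts are in \cite[\S1.5]{BGT}; we state them at $\infty$.

\begin{theorem}
Let $f$ be regularly varying with index $\beta$.
\begin{Enum}
\item {\rm(Uniform convergence)} The convergence $f(\lambda r)/f(r)\to\lambda^\beta$ is locally uniform in $\lambda>0$.
\item {\rm(Potter's bounds)} For $\varepsilon>0$ we have $\lambda^{\beta-\varepsilon}\lesssim f(\lambda r)/f(r)\lesssim\lambda^{\beta+\varepsilon}$ for all $\lambda\ge1$ and all large $r$.
\item {\rm(Integration)} If $\beta>-1$, then $\int^rf\sim rf(r)/(\beta+1)$. If $\beta<-1$, then $\int_r^\infty f\sim rf(r)/|\beta+1|$.
\item {\rm(Asymptotic inverse)} If $\beta>0$, there is a function $R$, regularly varying with index $1/\beta$, such that $f(R(r))\sim r$.
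\end{Enum}
\end{theorem}

\begin{thebibliography}{99}\small
\bibitem{Ben} C.~Bennewitz, Spectral asymptotics for Sturm--Liouville equations, \emph{Proc.\ London Math.\ Soc.\ (3)} 59 (1989), 294--338.
\bibitem{BGT} N.H.~Bingham, C.M.~Goldie and J.L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1989.
\bibitem{dB} L.~de~Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.
\bibitem{Car} R.~Carmona, One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types, \emph{J.\ Funct.\ Anal.}\ 51 (1983), 229--258.
\bibitem{EKT} J.~Eckhardt, A.~Kostenko and G.~Teschl, Spectral asymptotics for canonical systems, \emph{J.\ reine angew.\ Math.}\ 736 (2018), 285--315.
\bibitem{ELW} B.~Eichinger, M.~Luki\'c and H.~Woracek, Necessary and sufficient conditions for universality limits, arXiv:2409.18045.
\bibitem{EW} B.~Eichinger and H.~Woracek, Homogeneous spaces of entire functions, preprint, 2024.
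\bibitem{Kac1} I.S.~Kac, Generalization of an asymptotic formula of V.A.~Mar\v{c}enko for spectral functions of a second order boundary value problem, \emph{Math.\ USSR Izv.}\ 7 (1973), 422--436.
\bibitem{Kac2} I.S.~Kac, Inclusion of the Hamburger power moment problem in the spectral theory of canonical systems, \emph{Zap.\ Nauchn.\ Sem.\ POMI} 262 (1999), 147--171.
\bibitem{Kas1} Y.~Kasahara, Spectral theory of generalized second order differential operators and its applications to Markov processes, \emph{Japan.\ J.\ Math.}\ 1 (1975), 67--84.
\bibitem{Kas2} Y.~Kasahara, Spectral function of Krein's and Kotani's string in the class $\Gamma$, \emph{Proc.\ Japan Acad.\ Ser.\ A} 88 (2012), 173--177.
\bibitem{KW} Y.~Kasahara and S.~Watanabe, Asymptotic behavior of spectral measures of Krein's and Kotani's strings, \emph{Kyoto J.\ Math.}\ 50 (2010), 623--644.
\bibitem{KT} A.~Kostenko and G.~Teschl, Spectral asymptotics for perturbed spherical Schr\"odinger operators and applications to quantum scattering, \emph{Comm.\ Math.\ Phys.}\ 322 (2013), 255--275.
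\bibitem{Kot} S.~Kotani, Krein's strings whose spectral functions are of polynomial growth, \emph{Kyoto J.\ Math.}\ 53 (2013), 787--814.
\bibitem{LPW} M.~Langer, R.~Pruckner and H.~Woracek, Canonical systems whose Weyl coefficients have regularly varying asymptotics, arXiv:2201.01522.
\bibitem{LW1} M.~Langer and H.~Woracek, Karamata's theorem for regularised Cauchy transforms, arXiv preprint, 2023.
\bibitem{LW2} M.~Langer and H.~Woracek, Direct and inverse spectral theorems for a class of canonical systems with two singular endpoints, in: \emph{Function Spaces, Theory and Applications}, Fields Inst.\ Commun.\ 87, Springer, 2023.
\bibitem{Mar} V.A.~Marchenko, Some questions of the theory of one-dimensional linear differential operators of the second order~I, \emph{Trudy Moskov.\ Mat.\ Obshch.}\ 1 (1952), 327--420.
\bibitem{DLMF} F.W.J.~Olver et al.\ (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
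\bibitem{Rem} C.~Remling, \emph{Spectral Theory of Canonical Systems}, De Gruyter, 2018.
\end{thebibliography}

\end{document}
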